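\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Optimal Accelerated Gradient Methods for\\ Nonconvex Matrix Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much of Nesterov's acceleration survives when a smooth convex
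matrix problem is solved through a nonconvex low-rank factorization. The objective is
$f(UW^\top)+\frac{\lambda}{2}(\|U\|_F^2+\|W\|_F^2)$, where $f$ is any convex function
with Lipschitz gradient. We present a randomized method that finds a \emph{globally}
$\epsilon$-optimal solution with $\cO(\epsilon^{-2/3})$ gradient evaluations, up to
logarithmic factors. The number of columns of its factors is polynomial in $1/\epsilon$
and polylogarithmic in the dimension. It needs no restricted strong convexity, eigengap
or special initialization. In this generality, we know of no earlier bound better than
order $1/\epsilon$. We then prove that every randomized first-order method working with
thin factors needs $\Omega(\epsilon^{-2/3})$ evaluations. Up to logarithms, the optimal
rate after $N$ evaluations is therefore $N^{-3/2}$. It lies strictly between the rates of
gradient descent and of the accelerated gradient method in convex optimization.
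\end{abstract}

\section{Introduction}\label{sec_intro}

Nesterov's accelerated gradient (AG) method~\cite{Nest83} minimizes a smooth convex function
to accuracy $\epsilon$ with $\cO(\epsilon^{-1/2})$ gradient evaluations, whereas gradient
descent needs $\cO(\epsilon^{-1})$. Ghadimi and Lan~\cite{GL16} extended the method to
nonconvex problems. Two of their motivations were that nonconvex objectives are often locally
convex, and that many objectives in machine learning are convex in each block of variables
separately. Their guarantees in the nonconvex case concern stationary points, and the
complexity of finding such points is now well understood. Reaching gradient norm $\epsilon$
takes on the order of $\epsilon^{-2}$, $\epsilon^{-7/4}$ or $\epsilon^{-5/3}$ evaluations,
according as the first one, two or three derivatives are Lipschitz
continuous~\cite{CDHS17,CDHS18,CDHS20,Zhou26}.

These results do not say how much acceleration is possible for the \emph{optimality gap} of a
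nonconvex problem that has convex structure. We answer this question for matrix factorization,
a basic problem that is convex in each block but not jointly:
\begin{equation}\label{MF}
\min_{U\in\R^{n_1\times k},\;W\in\R^{n_2\times k}}\ 
\Psi(U,W):=f(UW^\top)+\frac{\lambda}{2}\left(\|U\|_F^2+\|W\|_F^2\right).
\end{equation}
Here $\lambda\ge0$, and $f:\R^{n_1\times n_2}\to\R$ is convex with
$\|\nabla f(M)-\nabla f(M')\|_F\le L\|M-M'\|_F$. For every $k$, the function $\Psi$ is bounded
below by
\begin{equation}\label{NN}
\Psi^*:=\min_{M}\ f(M)+\lambda\|M\|_*,
\end{equation}
and it attains this value once $k$ reaches the rank of a solution of \eqref{NN}; see \cite{RFP10}.
We assume that \eqref{NN} has a solution $M^*$ with
\begin{equation}\label{class}
\|M^*\|_*\le R\qquad\text{and}\qquad \lambda\le LR .
\end{equation}
The second condition can always be met by enlarging $L$. An \emph{$\epsilon$-solution} is a
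pair with $\Psi(U,W)\le\Psi^*+\epsilon$.

An \emph{oracle call of width $k$} returns $\Psi(U,W)$ and $\nabla\Psi(U,W)$ at factors with $k$
columns. The purpose of factorizing \cite{BM03} is to keep $k$ far below $n_1$ and $n_2$, so that
no full matrix is ever formed or decomposed. We ask how many calls are then needed to find an
$\epsilon$-solution.

Three lines of work bear on this question. The accelerated proximal gradient method solves
\eqref{NN} in $\cO(\epsilon^{-1/2})$ iterations \cite{TY10}, but each iteration thresholds singular
values. Resolving these to accuracy $\epsilon$ by a block Krylov method takes about
$\epsilon^{-1/2}$ calls when there is no eigengap \cite{MM15}, which gives order $1/\epsilon$ in
total. Conditional gradient methods take $\cO(1/\epsilon)$ rank-one steps, each requiring a
Lanczos computation \cite{Haz08,JS10}. Rank-one or proximal steps have also been interleaved with
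local optimization of the factors \cite{JBAS10,ZYS12,LLTT22}, without improving this worst-case
order. Finally, other results, several with linear rates, assume a good initial point, restricted
strong convexity or a growth condition \cite{BKS16,AHHL17,LL20,ZFZ23,Gar26}. Without such
assumptions, we know of no bound better than order $1/\epsilon$, and of no lower bound better than
the order $\epsilon^{-1/2}$ inherited from convex optimization.

Our contribution has two parts. First, we give a randomized method that finds an
$\epsilon$-solution of \eqref{MF} with high probability using
\begin{equation}\label{intro_upper}
\tilde\cO\left(\left(\frac{LR^2}{\epsilon}\right)^{2/3}\right)
\ \text{ calls of width }\ 
\tilde\cO\left(\left(\frac{LR^2}{\epsilon}\right)^{5/3}\right),
\end{equation}
where $\tilde\cO$ hides powers of $\ln((n_1+n_2)LR^2/\epsilon)$. The same bound holds for the
symmetric factorization of a smooth convex problem over the positive semidefinite cone.

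Second, we show that the exponent $2/3$ is optimal. Every randomized algorithm needs
$\Omega((LR^2/\epsilon)^{2/3})$ calls on some $n\times n$ instance, even if each call may have
width $n\,(\epsilon/(LR^2))^{5}$. The algorithm may query arbitrary points and is not required to
stay in the span of its past gradients. Thus the convex rate is out of reach even with very heavy
overparameterization.

Several ingredients come from earlier work. Alternating negative curvature steps with the AG method
on a nearly convex subproblem is due to Carmon et al.~\cite{CDHS18}, and our curvature threshold has
the same form as their choice for third-order smooth functions \cite{CDHS17}. Our subproblem is a
variant of the prox-linear model \cite{LW16}. To pass from local to global optimality we use matrix
exponentiated gradient steps \cite{TRW05}, analyzed in the manner of relatively smooth optimization
\cite{BBT17}. What is new is to apply these steps to a proximal envelope taken in the space of factors,
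which is convex in the matrix variable, and to confine them to a small, growing subspace. The lower
bound starts from Nesterov's chain \cite{Nest04} and replaces each link by a path, as in Zhou's block
chain \cite{Zhou26}. Our links are built differently, because the loss must remain convex in $M$.

Section~\ref{sec_alg} presents the method and proves \eqref{intro_upper}. Section~\ref{sec_lower}
proves the lower bound, and Section~\ref{sec_concl} discusses what remains open. Throughout, $\Sym^n$
is the space of symmetric matrices, $\ip{A}{B}=\tr(A^\top B)$, and $\|\cdot\|$ is the Euclidean norm of
a vector or the spectral norm of a matrix. Constants in $\cO(\cdot)$ are absolute.

\section{The accelerated factorization algorithm}\label{sec_alg}

It is convenient to develop the method for symmetric factorizations $X=VV^\top$, which we do in
Subsection~\ref{sec_sym}. Problem \eqref{MF} is reduced to that case in Subsection~\ref{sec_two}.

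\subsection{Minimization over symmetric factorizations}\label{sec_sym}

Consider the problem
\begin{equation}\label{SYM}
F^*:=\min_{X\succeq0}F(X)=\min_{V\in\R^{n\times n}} F(VV^\top),\qquad n\ge2,
\end{equation}
under the following normalization.

\begin{assumption}\label{ass}
The function $F:\Sym^n\to\R$ is convex, and $\nabla F$ is $1$-Lipschitz in the Frobenius norm.
Problem \eqref{SYM} has a solution $X^*$ with $\tr X^*\le1$, and $G^*:=\nabla F(X^*)$ satisfies
$\|G^*\|\le1$.
\end{assumption}

In this subsection, a call of width $k$ takes a matrix $X\in\Sym^n$ of rank at most $k$, given in
factored form, and a matrix $B\in\R^{n\times k}$. It returns $F(X)$ and $\nabla F(X)B$.

For all $X,Y\in\Sym^n$ we have (see \cite[Theorem 2.1.5]{Nest04})
\begin{equation}\label{smooth}
\tfrac12\|\nabla F(Y)-\nabla F(X)\|_F^2\le F(Y)-F(X)-\ip{\nabla F(X)}{Y-X}\le\tfrac12\|Y-X\|_F^2 .
\end{equation}
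Optimality of $X^*$ means that $G^*\succeq0$ and $\ip{G^*}{X^*}=0$. Hence
\begin{equation}\label{grad_close}
F(0)\le F^*+\tfrac12,\qquad \|\nabla F(Y)-G^*\|_F^2\le2\,[F(Y)-F^*]\quad\forall\,Y\succeq0 .
\end{equation}

We compare positive semidefinite matrices through their factors, using the Bures--Wasserstein distance
\[
d(X,Y):=\min\{\|V-Z\|_F:\ VV^\top=X,\ ZZ^\top=Y\}.
\]
This is a metric. If $V$ is any factor of $X$ with at least $\rank Y$ columns, then some factor $Z$ of
$Y$ of the same size satisfies $\|V-Z\|_F=d(X,Y)$. It is obtained from any such factor by an orthogonal
Procrustes rotation; see \cite{BJL19}.

The method runs in stages with $\gamma=1,\frac12,\frac14,\ldots$, and each stage reduces the optimality
gap from $\gamma$ to $\gamma/2$. Fix the target accuracy $\epsilon\in(0,\frac12]$ and let
$\Lambda:=C_0\ln(n/\epsilon)$. Here $C_0\ge2$ is an absolute constant that is chosen last, and no constant
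in $\cO(\cdot)$ in the proofs of this subsection depends on it. A stage with $\gamma\in(\epsilon,1]$ uses
the parameters
\begin{equation}\label{params}
\ell:=\frac{\gamma^{2/3}}{\Lambda},\qquad J:=\lceil\Lambda\gamma^{-1/3}\rceil,\qquad
s:=\lceil\Lambda^2/\gamma\rceil,\qquad \delta:=\frac{\ell^2}{n},
\end{equation}
and the functions
\[
F_\gamma(Y):=F(Y)+\tfrac{\gamma}{8}\tr Y,\qquad
\Phi(X,Y):=F_\gamma(Y)+\ell\,d^2(X,Y),\qquad
\varphi(x):=\frac{\ell x}{x+\ell}.
\]
By Chebyshev approximation of $1/(x+\ell)$, there is a polynomial $p$ of degree $\cO(\Lambda/\sqrt\ell)$ with
\begin{equation}\label{poly}
\varphi(x)-\ell^4/n\le p(x)\le\varphi(x)\qquad\forall\,x\in[-\ell/2,4].
\end{equation}
Below, $\Omega_0,\Omega_1,\ldots$ are independent $n\times2s$ standard Gaussian matrices, drawn afresh
in each stage.

\begin{algorithm}[H]
\caption{One stage of the accelerated factorization (AF) algorithm}\label{alg}
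\begin{algorithmic}
\STATE Input: $\gamma$ and $Y_0\succeq0$ with $F_\gamma(Y_0)\le F^*+\gamma$ and $\rank Y_0\le s$.
\STATE 0. Set $X=Y=X_0=Y_0$ and $t=0$.
\STATE 1. (Rank-one step.) Let $G=\nabla F_\gamma(Y)$. Use the Lanczos method to find a unit vector $u$
with $u^\top Gu\le\lambda_{\min}(G)+\ell/8$. If $u^\top Gu\le-\ell/8$, add $\frac{\ell}{8}uu^\top$ to both
$X$ and $Y$, and go to step 1.
\STATE 2. (AG step.) Take factors $X=VV^\top$ and $Y=ZZ^\top$ with $\max\{\rank X,\rank Y,1\}$ columns
and $\|V-Z\|_F=d(X,Y)$. Put $Y_\Delta:=Y+Z\Delta^\top+\Delta Z^\top$ and
\begin{equation}\label{model}
m(\Delta):=F_\gamma(Y_\Delta)+\ip{G}{\Delta\Delta^\top}+\ell\|Z+\Delta-V\|_F^2 .
\end{equation}
Run the AG method on $m$, starting from $0$, until $\|\nabla m(\Delta)\|_F\le\ell^2/1000$. Let
\[
\sigma:=m(0)-m(\Delta)+\ip{\nabla m(\Delta)}{\Delta}.
\]
If $\sigma\ge\ell^2/100$, set $Y\leftarrow(Z+\theta\Delta)(Z+\theta\Delta)^\top$ with
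$\theta=\ell^2/(100\sigma)$, and go to step 1.
\STATE 3. (Mirror step.) Set $t\leftarrow t+1$, $G_t=\nabla F_\gamma(Y_\Delta)$ and $A_t=p(G_t)$.
If $t=1$, let $\cS_0$ be the range of $(I-\frac{1}{2\ell}A_1)^J\Omega_0$. Let $P_t$ be the orthogonal
projector onto
\begin{equation}\label{subspace}
\cS_t:=\cS_{t-1}+A_1\cS_{t-1}+\range(X)+\range\big((A_t-A_1)\Omega_t\big),
\end{equation}
and set
\begin{equation}\label{mirror}
X\leftarrow X_t:=P_t\exp\!\Big(\log(X+\delta I)-\tfrac{1}{8\ell}P_tA_tP_t\Big)P_t,\qquad
Y\leftarrow Y_t:=(Z+\Delta)(Z+\Delta)^\top .
\end{equation}
\STATE 4. If $t<J$, go to step 1. Otherwise choose the $Y_t$, $1\le t\le J$, with the smallest value of
$F_\gamma$, keep its $s$ largest eigenvalues, and return the result.
\end{algorithmic}
\end{algorithm}

Some comments may help in reading the algorithm. First, $X$ is a proximal center and $Y$ is the current
solution. Step 1 either makes progress or certifies that $G\succeq-\frac\ell4I$. In the second case the
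problem locally has the composite structure studied in \cite{GL16}: a convex part with curvature $\cO(1)$
plus a nonconvex part with curvature $\cO(\ell)$. The model \eqref{model} is then strongly convex.

Second, $A_t$ plays the role of a gradient of the envelope $X\mapsto\min_{Y\succeq0}\Phi(X,Y)$. Its norm is
$\cO(\ell)$, which is why \eqref{mirror} can use the long stepsize $1/(8\ell)$.

Third, no $n\times n$ matrix is formed. The matrices $G$ and $A_t$ are only applied to blocks of vectors,
and \eqref{mirror} is computed in a basis of $\cS_t$.

We use two known facts from randomized linear algebra. Part a) is \cite[Theorem 4.2]{KW92} applied to $5I-G$.
Part b) follows from \cite[Corollary 10.9]{HMT11} with target rank and oversampling both equal to $s$, and it is
trivial when $2s\ge n$.

\begin{lemma}\label{lem_nla}
\begin{itemize}
\item[a)] Let $G\in\Sym^n$ with $\|G\|\le4$, and let $\eta,\rho\in(0,1)$. After $\cO(\eta^{-1/2}\ln(n/\rho))$
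products with $G$, the Lanczos method with a random start returns a unit vector $u$ that satisfies
$u^\top Gu\le\lambda_{\min}(G)+\eta$ with probability at least $1-\rho$.
\item[b)] Let $A\in\Sym^n$ have singular values $\sigma_1\ge\sigma_2\ge\cdots$. Let $\Omega$ be an $n\times2s$
standard Gaussian matrix with $s\ge4$, and let $\Pi$ project onto the range of $A\Omega$. With probability at
least $1-6e^{-s}$,
\[
\|(I-\Pi)A\|=\cO\Big(\sigma_{s+1}+\Big(\tfrac1s\sum\nolimits_{j>s}\sigma_j^2\Big)^{1/2}\Big)
=\cO\left(\min\left\{\|A\|_F/\sqrt s,\ \sqrt n\,\sigma_{s+1}\right\}\right).
\]
\end{itemize}
\end{lemma}

The next lemma describes step 2. Either $\Phi$ decreases, or we obtain an affine function that bounds the
envelope from below and nearly touches it at $X$.

\begin{lemma}\label{lem_ag}
Suppose that $G\succeq-\frac\ell4I$ in step 2, and let $\Delta$ be the point computed there. Put
$G':=\nabla F_\gamma(Y_\Delta)$, $c:=F_\gamma(Y_\Delta)-\ip{G'}{Y_\Delta}$ and $Y^+:=(Z+\Delta)(Z+\Delta)^\top$.
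\begin{itemize}
\item[a)] If $\sigma\ge\ell^2/100$, then step 2 decreases $\Phi(X,Y)$ by at least $\ell^2/200$.
\item[b)] If $\sigma<\ell^2/100$, then $\|G'-G\|_F\le\ell/4$, and for all $X',Y'\succeq0$,
\begin{align}
\Phi(X',Y')&\ge c+\ip{\varphi(G')}{X'},\label{minorant}\\
\Phi(X',Y^+)&\le c+\ip{\varphi(G')}{X'}+4\ell\,d^2(X,X')+\ell^2.\label{majorant}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
Let $e:=\nabla m(\Delta)$ and $b(\Delta'):=m(\Delta')-m(\Delta)-\ip{e}{\Delta'-\Delta}$. The map
$\Delta'\mapsto Y_{\Delta'}$ is affine and $G+\ell I\succeq\frac{3\ell}{4}I$. So $b$ is convex, and \eqref{smooth} gives
\begin{equation}\label{breg}
b(\Delta')\ge\tfrac12\|\nabla F_\gamma(Y_{\Delta'})-G'\|_F^2+\tfrac{3\ell}{4}\|\Delta'-\Delta\|_F^2 .
\end{equation}
Since $b(0)=\sigma$, it follows that
\begin{equation}\label{sigma_bounds}
\|G-G'\|_F\le\sqrt{2\sigma},\qquad\|\Delta\|_F^2\le\frac{4\sigma}{3\ell}.
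\end{equation}

We begin with part a). Convexity and $b(\Delta)=0$ give $b(\theta\Delta)\le(1-\theta)\sigma$. By the definition of
$b$, and by \eqref{breg} and \eqref{sigma_bounds}, this yields
\[
m(\theta\Delta)\le m(0)-\theta\sigma+\theta\ip{e}{\Delta},\qquad
\|\nabla F_\gamma(Y_{\theta\Delta})-G\|_F\le2\sqrt{2\sigma}.
\]
The new iterate is $Y_{\theta\Delta}+\theta^2\Delta\Delta^\top$, and $m(0)=\Phi(X,Y)$. Applying \eqref{smooth}
at $Y_{\theta\Delta}$, we see that the new value of $\Phi$ is at most
\[
\Phi(X,Y)-\theta\sigma+\theta\|e\|_F\|\Delta\|_F+2\sqrt{2\sigma}\,\theta^2\|\Delta\|_F^2+\tfrac12\theta^4\|\Delta\|_F^4 .
\]
We have $\theta\sigma=\ell^2/100$, $\theta\sqrt\sigma\le\ell/10$ and $\ell\le1$. By \eqref{sigma_bounds}, the last
three terms are therefore at most $0.02\,\theta\sigma$, $0.38\,\theta\sigma$ and $0.01\,\theta\sigma$, respectively.
This proves part a).

In part b), \eqref{sigma_bounds} gives $\|G'-G\|_F\le\ell/4$ and $\|\Delta\|_F^2\le\ell/75$. In particular,
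$K:=G'+\ell I\succeq\frac\ell2I$. Completing the square shows that, for any $Z'$ and $V'$ of the same size,
\begin{equation}\label{square}
\ip{G'}{Z'Z'^\top}+\ell\|Z'-V'\|_F^2=\ip{\varphi(G')}{V'V'^\top}+\|K^{-1/2}(KZ'-\ell V')\|_F^2 .
\end{equation}
By convexity, $F_\gamma(Y')\ge c+\ip{G'}{Y'}$. Together with \eqref{square}, this gives \eqref{minorant}.

To prove \eqref{majorant}, note that $e=2G'Z+2G\Delta+2\ell(Z+\Delta-V)$. Hence
\[
E:=K(Z+\Delta)-\ell V=\tfrac12e+(G'-G)\Delta\qquad\text{satisfies}\qquad\|E\|_F\le\ell^{3/2}/10 .
\]
Pad $V$, $Z$ and $\Delta$ with zero columns, and choose a factor $V'$ of $X'$ with $\|V-V'\|_F=d(X,X')$.
For $Z'=Z+\Delta$, the last term of \eqref{square} is at most
\[
\frac2\ell\|E+\ell(V-V')\|_F^2\le\frac{\ell^2}{25}+4\ell\,d^2(X,X').
\]
Also, $F_\gamma(Y^+)\le c+\ip{G'}{Y^+}+\frac12\|\Delta\|_F^4$ by \eqref{smooth}. Combining these bounds with
$d(X',Y^+)\le\|Z'-V'\|_F$ proves \eqref{majorant}.
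\end{proof}

A \emph{pass} is the work done from one visit to step 1 until the next visit or the end of the stage. We call a
pass \emph{regular} if it starts with $\Phi(X,Y)\le F^*+2\gamma$ and its Lanczos computation succeeds. At the
start of a regular pass, \eqref{grad_close} and the definition of $\Phi$ give
\begin{equation}\label{regular}
\tr Y\le16,\qquad\|\nabla F(Y)-G^*\|_F\le2\sqrt\gamma,\qquad d^2(X,Y)\le2\gamma/\ell,\qquad\tr X=\cO(1/\ell).
\end{equation}
The last bound uses $\sqrt{\tr X}\le\sqrt{\tr Y}+d(X,Y)$. If such a pass reaches step 2, then
$G\succeq-\frac\ell4I$. If it reaches step 3, then Lemma~\ref{lem_ag}.b) and \eqref{poly} give
\begin{equation}\label{Gt}
-\tfrac\ell2I\preceq G_t\preceq4I,\qquad\|G_t-G^*-\tfrac\gamma8I\|_F\le3\sqrt\gamma,\qquad\|A_t\|\le2\ell .
\end{equation}

To analyze the mirror steps, define
\[
\cE_0:=\tr X_0-\ip{X^*}{\log(\delta I)},\qquad
\cE_t:=\tr X_t-\ip{X^*}{\log(X_t+\delta(I-P_t))}\quad(t\ge1).
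\]
Let $\alpha_t$ be the trace added to $X$ by the rank-one steps between mirror steps $t-1$ and $t$.

\begin{lemma}\label{lem_mirror}
Suppose that the $t$-th mirror step occurs in a regular pass that starts at $(X,Y)$. Then
\begin{align}
\Phi(X_t,Y_t)&\le\Phi(X,Y)+\cO(\ell^2),\label{monotone}\\
\Phi(X_t,Y_t)&\le F_\gamma(X^*)+\ip{P_tA_tP_t-A_t}{X^*}+8\ell(\alpha_t+\cE_{t-1}-\cE_t)+\cO(\ell^2).\label{regret}
\end{align}
\end{lemma}

\begin{proof}
For positive definite operators $A,B$ on $\cS_t$, let $D(A,B):=\tr(A\log A-A\log B-A+B)$. Write
$A=\sum_ia_iu_iu_i^\top$ and $B=\sum_jb_jv_jv_j^\top$ in orthonormal eigenbases. The scalar inequality
$(\sqrt a-\sqrt b)^2\le a\ln(a/b)-a+b$ gives
\begin{equation}\label{entropy}
d^2(A,B)\le\|A^{1/2}-B^{1/2}\|_F^2=\sum_{i,j}(u_i^\top v_j)^2(\sqrt{a_i}-\sqrt{b_j})^2\le D(A,B).
\end{equation}

Let $X^\circ:=X+\delta P_t$. Since $\range(X)\subseteq\cS_t$, the update \eqref{mirror} says that
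$\log X_t=\log X^\circ-\frac1{8\ell}P_tA_tP_t$ on $\cS_t$. Therefore
\begin{equation}\label{two_ident}
\ip{A_t}{X_t}+8\ell D(X_t,X^\circ)=8\ell(\tr X^\circ-\tr X_t)=\ip{A_t}{X^\circ}-8\ell D(X^\circ,X_t).
\end{equation}
We have $d^2(X,X^\circ)\le\delta n=\ell^2$, so \eqref{entropy} gives $d^2(X,X_t)\le2\ell^2+2D(X_t,X^\circ)$.
Moreover, $\tr X_t\le e^{1/4}\tr X^\circ=\cO(1/\ell)$ by \eqref{regular}, \eqref{Gt} and Weyl's inequality. Hence
$\ip{\varphi(G_t)-A_t}{X_t}=\cO(\ell^3)$ by \eqref{poly}. Now \eqref{majorant} with $X'=X_t$ and the first equality
in \eqref{two_ident} yield
\begin{equation}\label{key}
\Phi(X_t,Y_t)\le c+8\ell(\tr X^\circ-\tr X_t)+\cO(\ell^2).
\end{equation}

By the second equality in \eqref{two_ident}, the middle term of \eqref{key} is at most $\ip{A_t}{X}+2\ell^3$.
Since $A_t\preceq\varphi(G_t)$, \eqref{minorant} gives $c+\ip{A_t}{X}\le\Phi(X,Y)$. This proves \eqref{monotone}.

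For \eqref{regret}, observe that on the whole space
\[
\log(X_t+\delta(I-P_t))=\log(X+\delta I)-\tfrac1{8\ell}P_tA_tP_t .
\]
Because $X\succeq X_{t-1}$ and the logarithm is operator monotone, we obtain
\[
\cE_t-\cE_{t-1}\le\tr X_t-\tr X_{t-1}+\tfrac1{8\ell}\ip{P_tA_tP_t}{X^*}.
\]
Also, $\tr X^\circ\le\tr X_{t-1}+\alpha_t+\ell^2$, and \eqref{minorant} with $X'=Y'=X^*$ gives
$c\le F_\gamma(X^*)-\ip{A_t}{X^*}$. Substituting these three bounds into \eqref{key} proves \eqref{regret}.
\end{proof}

The second term of \eqref{regret} is the price of working in a subspace. In a single step it can be of order
$\ell$, which may be much larger than $\gamma$. The next lemma shows that this large error is paid only once over
the whole stage, because different steps charge it to orthogonal layers of $X^*$. The argument resembles the IMS
localization formula of spectral theory \cite{CFKS87}.

\begin{lemma}\label{lem_layers}
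Suppose that all passes of a stage are regular, and that the conclusion of Lemma~\ref{lem_nla}.b) holds for each
of $\Omega_0,\ldots,\Omega_J$. Then
\[
\sum_{t=1}^J\ip{P_tA_tP_t-A_t}{X^*}\le4\ell+J\cdot\cO(\gamma/\Lambda).
\]
\end{lemma}

\begin{proof}
Let $A^*:=\varphi(G^*+\frac\gamma8I)\succeq0$. The function $\varphi$ is $4$-Lipschitz on $[-\ell/2,\infty)$.
Expanding in two eigenbases, as in \eqref{entropy}, shows that it is also $4$-Lipschitz in the Frobenius norm on
matrices with spectrum in this interval. By \eqref{poly} and \eqref{Gt},
\begin{equation}\label{At_close}
\|A_t-A^*\|_F\le13\sqrt\gamma,\qquad t=1,\ldots,J.
\end{equation}
Write $P_t^\perp=I-P_t$ and $E_t=A_t-A_1$. We bound separately the three terms in
\begin{equation}\label{split}
A_t-P_tA_tP_t=(E_t-P_tE_tP_t)+P_t^\perp A_1P_t^\perp+(P_t^\perp A_1P_t+P_tA_1P_t^\perp).
\end{equation}

For the first term, $\cS_t$ contains the range of $E_t\Omega_t$, and $\|E_t\|_F\le26\sqrt\gamma$. Hence
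\[
\|E_t-P_tE_tP_t\|\le2\|P_t^\perp E_t\|=\cO(\sqrt{\gamma/s})=\cO(\gamma/\Lambda).
\]

For the second term, let $B:=I-\frac1{2\ell}A_1\succeq0$. By \eqref{At_close} and Weyl's inequality, at most $s$
eigenvalues of $A_1$ lie below $-13\gamma/\Lambda=-13\ell\gamma^{1/3}$. Thus $\sigma_{s+1}(B)\le1+7\gamma^{1/3}$.
For a unit vector $x\perp\cS_0$, Jensen's inequality and Lemma~\ref{lem_nla}.b) give
\[
(x^\top Bx)^J\le x^\top B^Jx\le\cO(\sqrt n)\,(1+7\gamma^{1/3})^J .
\]
Since $J\ge\gamma^{-1/3}\ln n$, taking $J$-th roots shows that $x^\top Bx\le1+\cO(\gamma^{1/3})$. Equivalently,
$x^\top A_1x\ge-\cO(\gamma/\Lambda)$. As $\cS_0\subseteq\cS_t$, we conclude that
$P_t^\perp A_1P_t^\perp\succeq-\cO(\gamma/\Lambda)I$.

For the third term, let $P_0$ project onto $\cS_0$ and let $P_{J+1}=I$. Put $Q_t:=P_t-P_{t-1}$ and
$w_t:=\ip{Q_t}{X^*}\ge0$, so that $\sum_{t=1}^{J+1}w_t\le\tr X^*\le1$. By \eqref{subspace}, $A_1$ maps $\cS_{t-1}$
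into $\cS_t$ and maps $\cS_t$ into the range of $P_{t+1}$. Consequently $P_t^\perp A_1P_t=Q_{t+1}A_1Q_t$, and
\[
\left|\ip{P_t^\perp A_1P_t+P_tA_1P_t^\perp}{X^*}\right|\le2\|A_1\|\sqrt{w_tw_{t+1}}\le2\ell(w_t+w_{t+1}).
\]
These quantities sum to at most $4\ell$. Pairing \eqref{split} with $X^*$ and summing over $t$ completes the proof.
\end{proof}

We can now state the main result of this section.

\begin{theorem}\label{thm_upper}
Let Assumption~\ref{ass} hold, let $\epsilon\in(0,\frac12]$, and let $C_0$ be a sufficiently large absolute constant.
Starting from $Y_0=0$, run Algorithm~\ref{alg} for $\gamma=1,\frac12,\frac14,\ldots$ as long as $\gamma>\epsilon$,
passing the output of each stage to the next. Then the following hold with probability at least $1-\epsilon$.
\begin{itemize}
\item[a)] The final output $Y=VV^\top$ has rank $\cO(\Lambda^2/\epsilon)$ and satisfies $F(VV^\top)-F^*\le\epsilon$.
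\item[b)] The method makes $\cO(\Lambda^{7/2}\epsilon^{-2/3})$ oracle calls, each of width
$\cO(\Lambda^4\epsilon^{-5/3})$.
\end{itemize}
\end{theorem}

\begin{proof}
Run each Lanczos computation with failure probability $e^{-\Lambda}$. For now, assume that all Lanczos computations
and all Gaussian sketches succeed. Consider a stage whose input is as required. For the first stage this holds by
\eqref{grad_close}.

A rank-one step does not increase $d(X,Y)$, since the same column can be appended to both factors. By \eqref{smooth},
it decreases $F_\gamma(Y)$ by at least $\ell^2/64-\ell^2/128$. With Lemma~\ref{lem_ag}.a), this shows that a regular
pass ending in step 1 or step 2 decreases $\Phi$ by at least $\ell^2/200$. By \eqref{monotone}, a regular pass
ending in step 3 increases $\Phi$ by at most $\cO(\ell^2)$. Initially $\Phi\le F^*+\gamma$, and
$J\ell^2\le2\gamma/\Lambda$. For large $C_0$, induction therefore shows that every pass is regular. Since
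$\Phi\ge F^*$, at most $400\gamma/\ell^2$ passes end in step 1 or step 2. In particular,
\begin{equation}\label{count}
\#\{\text{passes}\}\le J+\frac{400\gamma}{\ell^2}=\cO(\Lambda^2\gamma^{-1/3}),\qquad
\sum_{t=1}^J\alpha_t\le\frac{50\gamma}{\ell}.
\end{equation}

We first prove part a). We have $\cE_0\le8+\ln(1/\delta)=\cO(\Lambda)$ and
$\cE_J\ge\tr X_J-\ln(1+\tr X_J)\ge0$. Average \eqref{regret} over $t$, and use Lemma~\ref{lem_layers},
\eqref{count} and \eqref{params}. The matrix $\hat Y$ chosen in step 4 then satisfies
\[
F_\gamma(\hat Y)\le F_\gamma(X^*)+\cO\Big(\frac{\ell\Lambda}{J}+\frac{\gamma}{J}+\frac{\gamma}{\Lambda}+\ell^2\Big)
\le F^*+\frac\gamma8+\cO\Big(\frac\gamma\Lambda\Big)\le F^*+\frac\gamma4
\]
for large $C_0$. Hence $\tr\hat Y\le2$ and $\|\nabla F(\hat Y)-G^*\|_F\le\sqrt\gamma$. The discarded part
$Y'\succeq0$ of $\hat Y$ has $\|Y'\|\le2/s$, so $\|Y'\|_F^2\le4/s\le4\gamma/\Lambda^2$. Using \eqref{smooth} and
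$G^*\succeq0$, we get
\[
F_\gamma(\hat Y-Y')\le F_\gamma(\hat Y)+\sqrt\gamma\,\|Y'\|_F+\tfrac12\|Y'\|_F^2\le F^*+\frac\gamma2 .
\]
On the positive semidefinite cone we have $F\le F_{\gamma/2}\le F_\gamma$. So the output is a valid input for the
next stage, and the last output has gap at most $\epsilon$.

We turn to part b). By \eqref{regular}, the model $m$ is $\frac{3\ell}{2}$-strongly convex, its gradient is
$\cO(1)$-Lipschitz, and $\|\nabla m(0)\|_F=\cO(1)$. The AG method for strongly convex functions
\cite[Section 2.2]{Nest04} thus meets the stopping test in $\cO(\Lambda/\sqrt\ell)$ iterations, each using $\cO(1)$
calls. A Lanczos computation, or a product of some $A_t$ with a block of vectors, also takes
$\cO(\Lambda/\sqrt\ell)$ calls. Each mirror step needs $\cO(1)$ such products, and $\cS_0$ needs $J$ of them.
By \eqref{count}, a stage therefore makes
\[
\cO(\Lambda^2\gamma^{-1/3})\cdot\cO(\Lambda^{3/2}\gamma^{-1/3})=\cO(\Lambda^{7/2}\gamma^{-2/3})
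\]
calls. The sum over the stages is geometric.

To bound the width, set $\cS_{-1}=\{0\}$. Since $A_1\cS_{t-2}\subseteq\cS_{t-1}$, the term $A_1\cS_{t-1}$ in
\eqref{subspace} adds at most $\dim\cS_{t-1}-\dim\cS_{t-2}$ dimensions. All other new directions come from $Y_0$, the
sketches and the rank-one steps, and there are $\cO(Js)$ of them in the whole stage. Hence every increment
$\dim\cS_t-\dim\cS_{t-1}$ is $\cO(Js)$, and $\dim\cS_J=\cO(J^2s)=\cO(\Lambda^4\gamma^{-5/3})$. The range of $X$ always
lies in $\cS_J$. Steps 2 and 3 leave $Y$ with rank at most the number of columns of $Z$, and step 1 adds at most one.
So $Y$ and $Y_\Delta$ also have rank $\cO(J^2s)$.

Finally, up to the first failure, the method performs $\cO(\Lambda^2\epsilon^{-1/3})$ randomized computations. Given
the past, each fails with probability at most $6e^{-\Lambda}$. For large $C_0$, the probability of any failure is at
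most $\epsilon$.
\end{proof}

The exponent can be read off from \eqref{count}. Up to logarithms, a stage takes $\gamma/\ell^2$ descent steps and
$\ell/\gamma$ mirror steps, and each costs $\ell^{-1/2}$ calls. The two counts are equal when $\ell=\gamma^{2/3}$.
Acceleration is essential here: with gradient descent in step 2, the same count would give $1/\gamma$.

\subsection{Minimization over two-factor models}\label{sec_two}

We now return to problem \eqref{MF}. Its ordinary gradient oracle is enough to run the AF algorithm.

\begin{corollary}\label{cor_two}
Suppose that \eqref{class} holds and $0<\epsilon\le LR^2$. Let $\kappa:=2LR^2/\epsilon$ and $n:=n_1+n_2$. With
probability at least $1-1/\kappa$, an $\epsilon$-solution of \eqref{MF} can be found with
$\cO(\kappa^{2/3}\ln^{7/2}(n\kappa))$ oracle calls of width $\cO(\kappa^{5/3}\ln^4(n\kappa))$.
\end{corollary}

\begin{proof}
For $X\in\Sym^n$, let $X_{12}$ be its upper right $n_1\times n_2$ block, and write $M=2RX_{12}$. Define
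\[
F(X):=\frac{f(M)+\lambda R\tr X}{2LR^2},\qquad\text{so that}\qquad
\nabla F(X)=\frac1{2LR}\begin{pmatrix}\lambda I&\nabla f(M)\\ \nabla f(M)^\top&\lambda I\end{pmatrix}.
\]
Then $F$ is convex and $\nabla F$ is $1$-Lipschitz. If $V=(2R)^{-1/2}\binom{U}{W}$, then
$F(VV^\top)=\Psi(U,W)/(2LR^2)$. A factorization of $M^*$ with $\|U\|_F^2=\|W\|_F^2=\|M^*\|_*$ thus gives a solution
$X^*$ of \eqref{SYM} with $\tr X^*\le1$. Optimality in \eqref{NN} gives $\|\nabla f(M^*)\|\le\lambda$, so
$\|\nabla F(X^*)\|\le\lambda/(LR)\le1$. Hence Assumption~\ref{ass} holds, and we apply Theorem~\ref{thm_upper}
with accuracy $1/\kappa$.

It remains to simulate a call $(X,B)$ of width $k$. Write $M=U_0W_0^\top$ with $k$ columns, and split
$B=\binom{B_1}{B_2}$. Query $\Psi$ at $U=[U_0,\,0,\,B_1]$ and $W=[W_0,\,B_2,\,0]$, so that $UW^\top=M$. The value
gives $f(M)$. The middle block of $\nabla_U\Psi$ is $\nabla f(M)B_2$, and the last block of $\nabla_W\Psi$ is
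$\nabla f(M)^\top B_1$. Thus one call of width $3k$ determines $F(X)$ and $\nabla F(X)B$.
\end{proof}

Apart from the oracle calls, the method only manipulates matrices with $n$ rows and
$\tilde\cO(\kappa^{5/3})$ columns. Its memory and additional arithmetic are therefore nearly linear in $n$ for
fixed $\kappa$.

\section{The lower complexity bound}\label{sec_lower}

This section shows that the number of calls in Corollary~\ref{cor_two} is optimal up to logarithmic factors.
Subsection~\ref{sec_inst} constructs a random instance, and Subsection~\ref{sec_info} bounds how fast an algorithm can
learn it. We take $n_1=n_2=n$ and $L=R=\lambda=1$. General $L$ and $R$, with $\lambda=LR$, follow by replacing $f(M)$
with $LR^2f(M/R)$.

\subsection{Construction of the hard instances}\label{sec_inst}

Fix an integer $T\ge2$, and let $N:=\lfloor n/(T+1)\rfloor\ge2T$. Split $x\in\R^n$ into blocks
$x_0,\ldots,x_T\in\R^N$, ignoring any leftover coordinates. Draw independent Haar orthogonal matrices $O_1,\ldots,O_T$
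of size $N$. Independently, draw a uniformly random orthonormal family $\xi_{1,0},\ldots,\xi_{T,0}$ in $\R^N$, and
set $\xi_{j,i}:=O_i\xi_{j,i-1}$. Define $H\in\Sym^n$ by
\[
x^\top Hx:=\frac14\sum_{i=1}^T\|\omega_ix_i-\omega_{i-1}O_ix_{i-1}\|^2,\qquad
\omega_0=\omega_T=T^{-1/2},\quad\omega_1=\cdots=\omega_{T-1}=1 .
\]
Then $0\preceq H\preceq I$. Let $a_j\in\R^n$ equal $\xi_{j,0}$ in block $0$, and let $b_j\in\R^n$ equal $\xi_{j,T}$ in
block $T$, with zeros elsewhere. These $2T$ vectors are orthonormal. Put
\[
B_j:=a_ja_j^\top-(a_j-b_j)(a_j-b_j)^\top=a_jb_j^\top+b_ja_j^\top-b_jb_j^\top .
\]
With $\tau:=1/(12T^2)$, define the following functions of $X\in\Sym^n$:
\begin{align*}
g_0(X)&:=\tfrac1{3T}-a_1^\top Xa_1-\tau,&
g_j(X)&:=\ip{B_j}{X}-a_{j+1}^\top Xa_{j+1}-\tau\quad(1\le j<T),\\
q(X)&:=8(\|X\|_F^2-1),&
h_j(X)&:=\tfrac12\sum\nolimits_{i=0}^{j-1}\max\{g_i(X),0\}^2\quad(1\le j\le T).
\end{align*}
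Let $\psi_j$ be the Moreau envelope
\begin{equation}\label{moreau}
\psi_j(X):=\min_{P\in\Sym^n}\Big\{\max\{h_j(P),q(P)\}+\tfrac12\|X-P\|_F^2\Big\}.
\end{equation}
It is convex and nonnegative. Its gradient is $X-P$, where $P$ is the minimizer, and this gradient is
$1$-Lipschitz. Our instance is
\begin{equation}\label{hard}
f(M):=\ip{H-I}{X}+\psi_T(X),\qquad X=\tfrac12(M+M^\top).
\end{equation}

The construction works as follows. The term $g_0$ asks for mass on $a_1$. The matrix $H$ makes this mass expensive
unless $b_1$ carries the same mass. Then $g_1$ asks for mass on $a_2$, and so on. An algorithm must discover these $T$
links in order, and passing from $a_j$ to $b_j$ takes about $T$ products with $H$. The function $q$ prevents large
queries from revealing anything more. Smoothing a maximum in this way follows \cite{GN15}, and hiding directions by
randomization follows \cite{WS16}.

\begin{lemma}\label{lem_inst}
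The function \eqref{hard} is convex with $1$-Lipschitz gradient, it satisfies \eqref{class} with $R=\lambda=1$, and
$\Psi^*=0$. If $\Psi(U,W)\le1/(1000T^3)$, then $X=\frac12(UW^\top+WU^\top)$ satisfies
\begin{equation}\label{must}
\|X\|_F\le3\qquad\text{and}\qquad\|Xb_T\|>\tau/3 .
\end{equation}
\end{lemma}

\begin{proof}
Convexity and smoothness follow from those of $\psi_T$. Write $X=X_+-X_-$ for the decomposition into positive and
negative parts. Since $\|M\|_*\ge\|X\|_*$ and $H\preceq I$,
\begin{equation}\label{value}
f(M)+\|M\|_*\ge\ip{H}{X}+2\tr X_-+\psi_T(X)\ge\ip{H}{X_+}+\psi_T(X)\ge0 .
\end{equation}
Let $v_j$ have blocks $\xi_{j,i}/(\omega_i\sqrt T)$, $i=0,\ldots,T$. Then $Hv_j=0$, $\|v_j\|^2<3$, and
$a_i^\top v_j=b_i^\top v_j$ equals $1$ if $i=j$ and $0$ otherwise. The matrix $M^*:=\frac1{3T}\sum_jv_jv_j^\top$ has
trace less than $1$, so $q(M^*)\le0$. Also, $g_j(M^*)=-\tau$ for all $j$. Hence $f(M^*)+\|M^*\|_*=0$, and $M^*$ is optimal.

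Now let $\epsilon:=1/(1000T^3)$ and suppose that $\Psi(U,W)\le\epsilon$. By \eqref{value}, both $\ip{H}{X_+}$ and
$\psi_T(X)$ are at most $\epsilon$. If $\|X\|_F>3$, then every $P$ has $\|P\|_F\ge2$ or $\|X-P\|_F\ge1$, which would
give $\psi_T(X)\ge\frac12$. Thus $\|X\|_F\le3$.

The gradients of $g_0,\ldots,g_{T-1}$ are mutually orthogonal and have norm at most $2$. Therefore $\sqrt{2h_T}$ is
$2$-Lipschitz. By the Cauchy--Schwarz inequality, $h_T(X)\le5[h_T(P)+\frac12\|X-P\|_F^2]$ for every $P$, and so
$h_T(X)\le5\epsilon$.

For $x\in\R^n$, put $z_{j,i}:=\omega_i\,\xi_{j,i}^\top x_i$. Bessel's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{leak}
x^\top Hx\ge\frac14\sum_{j=1}^T\sum_{i=1}^T(z_{j,i}-z_{j,i-1})^2
\ge\frac1{4T}\sum_{j=1}^T(z_{j,T}-z_{j,0})^2=\frac1{4T^2}\sum_{j=1}^T\big((a_j-b_j)^\top x\big)^2 .
\end{equation}
Adding the definitions of the $g_j$ and using \eqref{leak}, we obtain
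\begin{align*}
\frac1{3T}-T\tau-\ip{B_T}{X}&=\sum_{j=0}^{T-1}g_j(X)+\sum_{j=1}^T(a_j-b_j)^\top X(a_j-b_j)\\
&\le\sqrt{2T\,h_T(X)}+4T^2\ip{H}{X_+}\le\sqrt{10T\epsilon}+4T^2\epsilon<\frac1{6T}.
\end{align*}
Hence $\ip{B_T}{X}>1/(12T)\ge\tau$. Since $\ip{B_T}{X}\le3\|Xb_T\|$, \eqref{must} follows.
\end{proof}

\subsection{The bound for randomized algorithms}\label{sec_info}

An algorithm may choose each query as any measurable function of its random bits and the earlier answers.
Its output may have any number of columns.

\begin{theorem}\label{thm_lower}
Let $0<\epsilon\le10^{-4}$, $k\ge1$ and $n\ge k\epsilon^{-5}$. Consider any randomized algorithm that makes at most
$\epsilon^{-2/3}/800$ oracle calls of width $k$. There is an instance of \eqref{MF} on $\R^{n\times n}$, satisfying
\eqref{class} with $L=R=\lambda=1$, on which the algorithm finds an $\epsilon$-solution with probability at most $1/2$.
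\end{theorem}

\begin{proof}
Let $T:=\lfloor\epsilon^{-1/3}/10\rfloor\ge2$. Then $\epsilon\le1/(1000T^3)$ and $T(T-1)\ge\epsilon^{-2/3}/800$.
Also $N\ge10^{14}kT^{14}$, so
\[
\eta:=\sqrt{10kT^2/N}\le10^{-6}T^{-6}.
\]
By averaging over the random bits, it suffices to bound the success probability of a deterministic algorithm that
makes $T(T-1)$ calls on the random instance \eqref{hard}.

\emph{An idealized game.} Divide the calls into $T$ phases of $T-1$ calls each. At the start of phase $j$, reveal
$\xi_{j,0}$. If $j<T$, reveal $\xi_{j,1},\ldots,\xi_{j,T}$ at the end of the phase. Answer the calls of phase $j$ with
$\psi_j$ in place of $\psi_T$. Note that $\psi_j$ depends only on the revealed vectors $a_1,\ldots,a_j$ and
$b_1,\ldots,b_{j-1}$. For each call, first reveal all products $O_ix_{i-1}$, and then all products $O_i^\top x_i$,
where $x$ ranges over the columns of $U$ and $W$. These determine $HU$ and $HW$, and hence the answer.

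Let $\cF$ denote everything revealed at some moment. The matrix $O_i$ is then known on a subspace $\cA_i$, with image
$\cB_i$, and $\dim\cA_i\le5kT^2\le N/2$. By invariance of Haar measure and induction on the revealed products, the
conditional law given $\cF$ is as follows. The restrictions $O_i:\cA_i^\perp\to\cB_i^\perp$ are independent uniformly
random isometries. Independently of them, the unrevealed vectors $\xi_{j',0}$ form a uniformly random orthonormal family
orthogonal to the revealed ones.

\emph{Information advances by one block per call.} Fix a phase $j$. Write $\xi_i:=\xi_{j,i}$ and
$\mu_i:=\E[\xi_i\mid\cF]$, and let $\Pi_{\cA}$ denote the projector onto a subspace $\cA$. Given $\cF$ and $\xi_{i-1}$,
the vector $\xi_i$ is the sum of $O_i\Pi_{\cA_i}\xi_{i-1}\in\cB_i$ and a uniformly random vector on a sphere of radius
at most $1$ in $\cB_i^\perp$. Consequently,
\begin{equation}\label{means}
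\mu_i=O_i\Pi_{\cA_i}\mu_{i-1}=\E[O_i\Pi_{\cA_i}\xi_{i-1}\mid\cF]=\E[\Pi_{\cB_i}\xi_i\mid\cF].
\end{equation}
The two summands are conditionally uncorrelated and lie in orthogonal subspaces. Induction on $i$ therefore shows that
the conditional covariance of $\xi_i$ is at most $\frac2NI$. Hence every $\cF$-measurable matrix $P$ satisfies
\begin{equation}\label{cov}
\E\big[\|P\xi_i\|\,\big|\,\cF\big]\le\|P\|\,\|\mu_i\|+\|P\|_F\sqrt{2/N}.
\end{equation}
For a projector of rank at most $5kT^2$, the last term is at most $\eta$.

Let $\beta_i(r)$ be the expectation of $\|\mu_i\|$ after $r$ calls of the phase. The vector $\xi_0$ is revealed after
$\cA_1$ has been fixed, and before that it has conditional mean zero and covariance at most $\frac2NI$. So
$\beta_1(0)\le\eta$, and \eqref{means} gives $\beta_i(0)\le\eta$ for all $i\ge1$.

Now consider one call. Let $\mu_i$, $\mu_i'$ and $\mu_i''$ be the conditional means before the call, after its products
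with the $O_i$, and after its products with the $O_i^\top$. The subspace $\cA_i'$ obtained from the first group of
products is determined before they are revealed. The same holds for the subspace $\cB_i''$ obtained from the second
group. By \eqref{means} and \eqref{cov},
\[
\E\|\mu_i'\|\le\E\|\Pi_{\cA_i'}\xi_{i-1}\|\le\E\|\mu_{i-1}\|+\eta,\qquad
\E\|\mu_i''\|\le\E\|\Pi_{\cB_i''}\xi_i\|\le\E\|\mu_i'\|+\eta .
\]
Thus $\beta_i(r+1)\le\beta_{i-1}(r)+2\eta$. It follows that $\beta_T(r)\le(2T-1)\eta$ for all $r\le T-1$.

Let $P\in\Sym^n$ be determined by the history after at most $T-1$ calls of phase $j$, with $\|P\|_F\le3$. By
\eqref{cov}, $\E\|Pb_j\|\le6T\eta$. For $i>j$, the vectors $a_i$ and $b_i$ have conditional mean zero and covariance at
most $\frac2NI$, so $\E\|Pa_i\|$ and $\E\|Pb_i\|$ are at most $3\eta$. Markov's inequality gives
\begin{equation}\label{bad}
\operatorname{Prob}\Big\{3\sum_{i\ge j}\|Pb_i\|+\sum_{i>j}\|Pa_i\|>\tau\Big\}\le\frac{30T\eta}{\tau}=360\,T^3\eta .
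\end{equation}

\emph{Comparison with the true oracle.} For a call in phase $j$, let $P$ be the minimizer in \eqref{moreau}. It is
determined by the history before the call. Suppose first that $\|P\|_F\ge2$. Since $\sqrt{2h_T}$ is $2$-Lipschitz and
$h_T(0)\le\frac12$, we have $h_T(P)\le1+4\|P\|_F^2\le q(P)$. Suppose next that $\|P\|_F<2$ and that the event in
\eqref{bad} does not occur. Then $g_i(P)\le0$ for all $i\ge j$, and so $h_T(P)=h_j(P)$. In both cases,
\[
\max\{h_T(P),q(P)\}=\max\{h_j(P),q(P)\}.
\]
As $h_T\ge h_j$ everywhere, $P$ is also the minimizer that defines $\psi_T$. Hence $\psi_T$ and $\psi_j$ have the same
value and gradient at the query, and the idealized answer is the true one.

Apply \eqref{bad} to the matrix $P$ of each call and, with $j=T$, to the symmetrized output $X$. In each application,
replace the matrix by zero if its Frobenius norm exceeds $3$. There are at most $T^2$ applications, so with probability
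at least $1-360T^5\eta>\frac12$ none of these events occurs. In that case the algorithm behaves identically in the true
and the idealized game, and its output violates \eqref{must}. By Lemma~\ref{lem_inst}, the output is not an
$\epsilon$-solution.
\end{proof}

Two remarks complete the comparison of the bounds. First, Theorem~\ref{thm_lower} applies to the width used in
Corollary~\ref{cor_two} already when $n$ is a fixed power of $1/\epsilon$. In that regime the upper and lower bounds
differ only by a factor $\ln^{7/2}(1/\epsilon)$. Second, the hard instance has a solution of rank
$T=\cO(\epsilon^{-1/3})$. The difficulty therefore persists when the factors are far wider than is needed to represent
the solution exactly.

\section{Concluding remarks}\label{sec_concl}

We have shown that globally minimizing a thin matrix factorization with a smooth convex loss takes
$(LR^2/\epsilon)^{2/3}$ gradient evaluations in the worst case, up to logarithmic factors. Acceleration thus gives a
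polynomial gain in the optimality gap for this nonconvex class, as it does for convex problems. The gain is provably
smaller than in the convex case.

Our bounds count oracle calls, that is, sequential gradient evaluations. They do not say that the AF algorithm is
optimal in total arithmetic, because its calls are much wider than those of conditional gradient methods. We do not
know the smallest width at which the optimal number of calls can be achieved. The lower bound is proved for
$\lambda=LR$, and the sharp dependence on $\lambda$ when $\lambda\ll LR$ remains open. It also remains open whether a
plain perturbed momentum method on the factors attains the optimal rate.

\end{document}
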